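\documentclass[pra,amsmath,amssymb,onecolumn]{revtex4-2}

\newcommand{\cc}{\mathbf c}
\newcommand{\rr}{\mathbf r}
\newcommand{\kk}{\mathbf k}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}

\begin{document}

\title{Exact chirality and density modulation near full filling\\ for lattice bosons in a density-dependent magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluster mean-field theory predicts that bosons on a square lattice with a density-dependent $\pi$ flux become chiral above unit filling. We determine the order parameters of this model exactly as the filling approaches its maximum of two atoms per site. The result is proved in the thermodynamic limit, for all hopping ratios and all repulsions, without any assumption on the form of the ground state. The staggered current and the density wave are both linear in the hole density, with coefficients given in closed form. At low density the current per atom tends to zero instead. The solution also shows that a high density does not guarantee chirality. For sufficiently anisotropic hopping the density wave saturates and the chirality disappears, on a boundary that we obtain explicitly.
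\end{abstract}

\maketitle

\section{Introduction}

Synthetic gauge fields that depend on the local occupation allow neutral atoms to act back on the field they experience. Such fields were proposed as a route to lattice anyons~\cite{Keilmann} and have since been realized on several platforms~\cite{Clark,Goerg,Lienhard,Kwan}. Greschner, Huerga, Sun, Poletti and Santos~\cite{GHSPS} extended the idea to a density-dependent magnetic flux. Their central prediction for the square lattice is that increasing the density turns a non-chiral superfluid into a chiral one, which carries both staggered currents and a density wave. It was obtained from mean-field theory on clusters of up to eight sites, at one hopping ratio.

Controlled results are scarce even for a static $\pi$ flux, which already causes a sign problem. Chiral order has been studied there at weak coupling~\cite{Moeller,Powell}, numerically on ladders~\cite{Dhar,Yokoyama}, and with cluster methods~\cite{Lanaro}. Reflection positivity has been applied to the classical model~\cite{Nussinov}. In frustrated magnets near saturation, the order is commonly inferred by inserting two-body scattering amplitudes into a condensate energy functional~\cite{Batyev,Nikuni,Jackeli,Chen}. In two dimensions this step is delicate. All competing condensates have the same energy at leading order, and their splitting is no larger than the Lee-Huang-Yang correction that the functional omits. Rigorous energy expansions exist for the scalar two-dimensional gas~\cite{LY,Fournais}, and for mixtures and lattice gases in three dimensions~\cite{Olivieri,MNW}. To our knowledge, none of them treats the choice between degenerate band minima.

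In this paper we solve this selection problem for the model of Ref.~\cite{GHSPS},
\begin{equation}
\mathcal H=-\sum_{\rr}\left[t_x\,b^\dag_{\rr+\mathbf e_x}(-1)^{r_y n_\rr}b_\rr+t_y\,b^\dag_{\rr+\mathbf e_y}b_\rr+\mathrm{H.c.}\right]+\frac U2\sum_\rr n_\rr(n_\rr-1)-\mu\sum_\rr n_\rr ,
\label{eq:model}
\end{equation}
with $n_\rr\in\{0,1,2\}$, on an $L\times L$ torus with $L$ even. We take $L\to\infty$ at fixed $\mu$ and then let the filling $\rho$ approach $2$. No expansion in $U$ or in the hoppings is made.

Section~\ref{sec:result} states the result and its consequences. Section~\ref{sec:two} solves the scattering problem of two holes. In Sec.~\ref{sec:box} we reduce the infinite system to a small torus, and in Sec.~\ref{sec:eff} we show that this torus is equivalent to a weakly interacting two-component gas. Section~\ref{sec:pol} finds the polarization of that gas and completes the proof. Section~\ref{sec:sum} summarizes.

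\section{Chirality and density modulation}
\label{sec:result}

\subsection{Order parameters near full filling}

We choose units with $16(t_x^2+t_y^2)=1$ and put $\alpha=4t_x$, $\beta=4t_y$. Holes enter the state $\rho=2$ at $\mu=U+1$, so we write
\begin{equation}
\mu=U+1-\nu,\qquad \gamma=\frac{\pi\alpha\beta}{|\ln\nu|},\qquad d=\frac\nu\gamma .
\end{equation}
The lattice is divided into $\Omega=L^2/4$ cells of $2\times2$ sites, labeled by $\cc\in\mathbb Z^2$. Let $\cJ_\cc$ be the sum of the four bond currents around cell $\cc$. A checkerboard of vortices and antivortices corresponds to a uniform $\cJ_\cc$. The density wave is measured by $\rho_{CDW}=L^{-2}\sum_\rr(-1)^{r_y}\langle n_\rr\rangle$.

The answer depends on one number $s\in[0,1]$. Define
\begin{gather}
p=\frac2\pi\arcsin\alpha,\qquad q=1-p,\qquad w=\frac{\alpha^2q+\beta^2p}{2}-\frac{\alpha\beta}{\pi},\qquad v=\alpha^2+\beta^2p-w,\nonumber\\
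u=4U+8,\qquad u'=u-\beta^2+w,\qquad \mathcal D=(u-2)u'-\beta^4,
\end{gather}
and
\begin{align}
M_{00}&=\frac{u'+2q\beta^2+q^2(u-2)}{\mathcal D},&
M_{0z}&=\frac{u'+q\beta^2}{\alpha\mathcal D},\nonumber\\
M_{zz}&=\frac1{\alpha^2}\left[q+\frac{u'}{\mathcal D}\right],&
M_{xx}&=\frac1{\beta^2}\left[p+\frac{2u-v}{u^2-(2+v)u+v}\right].
\label{eq:M}
\end{align}
Then
\begin{equation}
s=\frac{M_{0z}}{\max\{M_{0z},\,M_{xx}-M_{00}\}} .
\label{eq:s}
\end{equation}

Our main result is the following. Let $t_x,t_y>0$ and $0\le U\le\infty$. Take $L\to\infty$, as an upper or a lower limit, and then $\nu\to0^+$. For any choice of ground states:
\begin{enumerate}
\item[(i)] The hole density obeys $(2-\rho)/d\to1/4$.
\item[(ii)] The density wave obeys $\rho_{CDW}/(2-\rho)\to-\alpha s$.
\item[(iii)] With no applied field, and for every real, even, Lipschitz function $f$ of compact support,
\begin{equation}
\frac1{d\,\Omega}\sum_{\cc\ne\cc'}f\big(\sqrt d\,(\cc-\cc')\big)\langle\cJ_\cc\cJ_{\cc'}\rangle\to\alpha^2\beta^2(1-s^2)\int f .
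\end{equation}
\item[(iv)] If the field $-\lambda\gamma\nu\sum_\cc\cJ_\cc$ is added and $\lambda\to0^\pm$ is taken last, then $\sum_\cc\langle\cJ_\cc\rangle/(d\,\Omega)\to\pm\alpha\beta\sqrt{1-s^2}$.
\end{enumerate}
Statement (iii) says that the current correlations do not decay over any fixed number of hole spacings. Both (iii) and (iv) give the same current per bond, which in the original units is
\begin{equation}
\eta=\left[\frac{4t_xt_y}{\sqrt{t_x^2+t_y^2}}\sqrt{1-s^2}+o(1)\right](2-\rho).
\label{eq:eta}
\end{equation}
Below, $C$ denotes constants that may depend on $t_x,t_y,U,f,\lambda$, but not on $\nu$ or $L$.

\subsection{Loss of chirality}

The gas is chiral, in the sense that the coefficient in Eq.~\eqref{eq:eta} is nonzero, exactly when
\begin{equation}
M_{xx}>M_{00}+M_{0z}.
\label{eq:crit}
\end{equation}
Since $u\ge8$ and $u-1\le u'\le u$, we have $\mathcal D\ge5u$. For $t_x\ge t_y$ this gives $M_{00}\le2/5$, $M_{0z}<1/3$ and $M_{xx}\ge1$, so the gas is chiral for every $U$. At finite $U$ we also have $s>0$, so a density wave coexists with the currents. This confirms the prediction of Ref.~\cite{GHSPS} near $\rho=2$. For the cut studied there, $t_x=2t_y$ and $U=10t_x$, Eq.~\eqref{eq:s} gives $s\approx0.018$.

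The opposite anisotropy behaves differently. At any finite $U$, $M_{0z}$ diverges as $\alpha\to0$ while $M_{xx}$ stays bounded. Hence $s=1$ for small $t_x/t_y$. The holes then form a pure density wave, although each of them sees a $\pi$ flux. At $U=0$ the two sides of Eq.~\eqref{eq:crit} cross at $t_x/t_y\approx0.44$. For small $\alpha$ and large $u$ we have $M_{0z}\simeq1/(\alpha u)$ and $M_{xx}-M_{00}=2\alpha/\pi+O(\alpha^2+1/u)$. For $t_x\ll t_y$, chirality therefore requires
\begin{equation}
U>U_c\simeq\frac{\pi t_y^3}{2t_x^2}.
\end{equation}

\subsection{Low densities and strong-repulsion limit}

A field $-h\sum_\cc\cJ_\cc$ multiplies the hopping $t$ on each bond of a cell by $1\pm ih/t$, which changes its modulus by $O(h^2)$. The energy can only decrease if we drop all hopping phases and replace the wave function by its modulus. Let $\mathcal H_-$ be the Hamiltonian~\eqref{eq:model} at $\mu=-2(t_x+t_y)$, and let $N_{\rm at}$ be the atom number. Comparison with free bosons gives $\mathcal H_--h\sum\cJ_\cc\ge-Ch^2N_{\rm at}$ for all $h$. Therefore
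\begin{equation}
\Big|\sum_\cc\langle\cJ_\cc\rangle\Big|^2\le C\langle\mathcal H_-\rangle\langle N_{\rm at}\rangle .
\end{equation}
A ground state at $\mu=-2(t_x+t_y)+\nu$, with or without the field of (iv), has $\langle\mathcal H_-\rangle\le C\nu\langle N_{\rm at}\rangle$. The current per atom is thus $O(\sqrt\nu)$ near $\rho=0$, in contrast to the finite current per hole in Eq.~\eqref{eq:eta}.

At $U=\infty$ the change takes place at unit filling. For $\rho\le1$ the Peierls phases are absent. The same comparison shows that the field lowers the energy per site by at most $Ch^2$, so there is no spontaneous current. For $\rho>1$ only $n_\rr=1,2$ occur, and exchanging these two states maps $\rho$ to $3-\rho$. Equation~\eqref{eq:eta} then holds also for $\rho\to1^+$, with $s=0$ and with $\rho-1$ in place of $2-\rho$.

\section{Two-hole problem}
\label{sec:two}

\subsection{Valleys}

Let $N=\sum_\rr(2-n_\rr)$ count the holes, and put $\sigma=(-1)^{r_y}$, $\tau=(-1)^{r_x}$ and $\sigma_\pm=(1\pm\sigma)/2$. Up to a constant, $\mathcal H=H-\nu N$. Here $H$ consists of the hopping, an energy $1$ per hole, and an energy $U$ per site with two holes. A single hole has the Hamiltonian $1-K$, where
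\begin{equation}
K=X+Y,\qquad X=\sigma\alpha\cos k_x,\qquad Y=\beta\cos k_y .
\end{equation}
Since $XY=-YX$, we have $1-K^2=\Delta=\Delta_x+\Delta_y$, with $\Delta_x=\alpha^2\sin^2k_x$ and $\Delta_y=\beta^2\sin^2k_y$. As a function of the cell momentum $\kk=2(k_x,k_y)$, $\Delta(\kk)$ is a nearest-neighbor Laplacian on the lattice of cells.

There are two zero modes, or valleys. Normalized per cell, they are
\begin{equation}
\zeta_1=\tfrac12\sqrt{1+\sigma\alpha},\qquad\zeta_2=\tfrac12\tau\sqrt{1-\sigma\alpha}.
\end{equation}
We describe $\chi_1\zeta_1+\chi_2\zeta_2$ by the unit spinor $\chi$, with Bloch vector $(s_x,s_y,s_z)$. In this state the mean of $\sigma$ is $\alpha s_z$. Each bond of a cell carries an atomic current $\alpha\beta s_y/4$, so the loop current is $\alpha\beta s_y$.

\subsection{Scattering equations}

A two-hole wave function of zero total cell momentum is a symmetric, cell-periodic matrix $\psi_{\rr\rr'}$. The free Hamiltonian is $\cL\psi=(1-K)\psi+\psi(1-K)$, and $V=H-\cL$ has finite range. Let $(\psi,\psi')$ be the site average of $(\psi^\dag\psi')_{\rr\rr}$. The symmetric zero modes of $\cL$ are
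\begin{equation}
e_0=\frac{\zeta_1\zeta_1^T+\zeta_2\zeta_2^T}{\sqrt2},\qquad
e_z=\frac{\zeta_1\zeta_1^T-\zeta_2\zeta_2^T}{\sqrt2},\qquad
e_x=\frac{\zeta_1\zeta_2^T+\zeta_2\zeta_1^T}{\sqrt2}.
\end{equation}
The \emph{charge} of a finite-range matrix $\Sigma$ is $\sum_j4(e_j,\Sigma)\,e_j$.

Because $\Delta$ commutes with all cell-periodic matrices, direct multiplication shows that
\begin{equation}
\cL^{-1}\Sigma=\frac14\left[\Sigma+\frac{(1+K)\Sigma(1+K)}{\Delta}\right].
\label{eq:Linv}
\end{equation}
In real space this is a Brillouin-zone average, which we denote by $\int$. Its divergent part is the charge times $I=\int1/\Delta$. Subtracting this part under the integral defines the finite operator $G_{\rm reg}$.

For every combination $\xi$ of $e_0,e_z,e_x$ we now construct a finite-range source $S\xi$, of charge $\xi$, such that
\begin{equation}
V\,(M-G_{\rm reg}S)\,\xi=S\xi .
\label{eq:scatt}
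\end{equation}
Equivalently, $\psi=(M-G_{\rm reg}S)\xi$ solves $H\psi=0$. The symmetric matrix $M$ will turn out to have the entries~\eqref{eq:M}, with $M_{0x}=M_{zx}=0$.

Write $\psi=\Psi+D$, where $D$ is diagonal and $\Psi$ has zero diagonal. By Eq.~\eqref{eq:model}, two holes on site $\rr$ couple to the pair $(\rr,\rr+\mathbf e_x)$ with amplitude $-\sqrt2t_x$. They couple to $(\rr,\rr-\mathbf e_x)$ with $-\sqrt2\sigma t_x$, and to $(\rr,\rr\pm\mathbf e_y)$ with $-\sqrt2t_y$. Define
\begin{equation}
\tilde K=Y+\sigma_+X+\sigma_-Z,\qquad Z=i\alpha\sin k_x,\qquad D^\sharp=\tfrac12(D\tilde K+\tilde K^TD).
\end{equation}
Then $H\psi=0$ reads
\begin{equation}
(U+2)D={\rm diag}(\tilde K\Psi),\qquad\cL\Psi=D^\sharp+\text{a diagonal matrix}.
\label{eq:two}
\end{equation}

Expand $D=4\sum_{m=1}^4y_mD_m$ in the basis $D_m=\sigma_+,\sigma_-,\tau\sigma_+,\tau\sigma_-$. Up to diagonal matrices, $2D_m^\sharp$ equals
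\begin{equation}
\Xi_1=-\cL\sigma_+,\qquad\Xi_2=Y-\beta^2,\qquad\Xi_3=-\tfrac12\cL\tau,\qquad\Xi_4=\Xi_3+(1-\sigma)\tau Z .
\end{equation}
All four have zero charge. We also use $\Sigma_0=1$, $\Sigma_z=\sigma/\alpha$ and $\Sigma_x=\tau/\beta$, for which $(\Sigma_i,e_j)=\delta_{ij}/\sqrt8$. Equations~\eqref{eq:two} are solved by
\begin{equation}
\Psi=M\xi+2G_{\rm reg}\Big(\sum_jx_j\Sigma_j+\sum_my_m\Xi_m\Big),\qquad x_j=-\xi_j/\sqrt8,
\label{eq:ansatz}
\end{equation}
provided that $uy_m=(\Xi_m,\Psi)$ and that $\Psi$ has zero diagonal. The source $S\xi=-\cL(\Psi+D)$ then has charge $\xi$. Since $G_{\rm reg}\cL D=D$, Eq.~\eqref{eq:scatt} follows.

\subsection{Lattice integrals}

Let $\cG(\Sigma,\Sigma')=2(\Sigma,\cL^{-1}\Sigma')$. Entries involving $\Xi_1$ or $\Xi_3$ need no integration. For the others, Eq.~\eqref{eq:Linv} gives
\begin{gather}
\cG(1,1)=I,\qquad\cG(\sigma,\sigma)=\int\frac{\alpha^2+\Delta_y}\Delta,\qquad\cG(\tau,\tau)=\int\frac{\beta^2+\Delta_x}\Delta,\qquad\cG(1,\Xi_2)=-\int\frac{\Delta_y}\Delta,\nonumber\\
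\cG(\Xi_2,\Xi_2)=\frac{\beta^2}2+\int\frac{\Delta_y^2}\Delta,\qquad
\cG(\tau Z,\tau Z)=\frac{\alpha^2}2+\int\frac{\Delta_x(\beta^2-\Delta_y)}\Delta,\qquad
\cG(\sigma\tau Z,\sigma\tau Z)=\frac{\alpha^2}2 .
\end{gather}
All remaining entries among these matrices vanish, either by the trace over a cell or by parity in $k_x$. The average of $1/\Delta$ over $k_y$ is $[\Delta_x(\Delta_x+\beta^2)]^{-1/2}$. The $k_x$ integrals are then elementary, and yield $\int\Delta_x/\Delta=p$ and $\int\Delta_x\Delta_y/\Delta=w$. Hence
\begin{gather}
\cG_{\Sigma\Sigma}=I+{\rm diag}\Big(0,\frac q{\alpha^2},\frac p{\beta^2}\Big),\qquad
\cG_{\Sigma\Xi}=-\begin{pmatrix}1&q&0&0\\1/\alpha&0&0&0\\0&0&1/\beta&1/\beta\end{pmatrix},\nonumber\\
\cG_{\Xi\Xi}=\begin{pmatrix}2&\beta^2\\\beta^2&\beta^2-w\end{pmatrix}\oplus\begin{pmatrix}1&1\\1&1+v\end{pmatrix}.
\end{gather}
The fourth diagonal matrix, $\sigma\tau$, is orthogonal to every term of Eq.~\eqref{eq:ansatz}. The conditions on $\Psi$ therefore reduce to $y=(u-\cG_{\Xi\Xi})^{-1}\cG_{\Sigma\Xi}^Tx$ and $(\Sigma_j,\Psi)=0$. They give
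\begin{equation}
M=\cG_{\Sigma\Sigma}-I+\cG_{\Sigma\Xi}(u-\cG_{\Xi\Xi})^{-1}\cG_{\Sigma\Xi}^T ,
\end{equation}
which is Eq.~\eqref{eq:M}. For $U=\infty$ one sets $y=0$.

\subsection{Preferred valley state}

We shall find that the ground state maximizes
\begin{equation}
\cM(\chi)=\langle\chi\otimes\chi|M|\chi\otimes\chi\rangle
=\frac{M_{zz}+M_{xx}}2-\frac{M_{zz}-M_{00}}2s_x^2-\frac{M_{xx}-M_{00}}2s_z^2+M_{0z}s_z .
\end{equation}
Equation~\eqref{eq:M} implies $M_{zz}-M_{00}\ge q(1-u/\mathcal D)>0$. The maximizers are therefore exactly
\begin{equation}
(s_x,s_y,s_z)=\big(0,\pm\sqrt{1-s^2},\,s\big).
\label{eq:max}
\end{equation}

\section{Reduction to a small torus}
\label{sec:box}

\subsection{Plaquette decomposition}

The correlated hopping is not a repulsive interaction, so we must first exclude binding and collapse of the holes. Write $H=\sum_PH_P$, where each plaquette $P$ receives half of its bond terms and a quarter of its site terms. The operator $H_P$ conserves the hole number $N_P$ on $P$. For $N_P\le1$ it equals the corresponding part $T_P$ of the free kinetic energy $T=\sum_i(1-K)_i$. The one-hole eigenvalues of $T_P$ are $0$ and $1/2$.

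For $N_P\ge2$, $H_P$ is strictly positive. In $4H_P$ the hopping on a horizontal or vertical bond has norm $\alpha$ or $\beta$, respectively. Thus $4H_P\ge N_P-2\sqrt2$, which settles $N_P\ge3$. For $N_P=2$ it suffices to take $U=0$ and real amplitudes. Let $z_e,z_o,z_l,z_r$ be the amplitudes for the two holes to occupy the ends of the even-row, odd-row, left and right bond, and put $z_\pm=(z_l\pm z_r)/\sqrt2$. Minimizing the quadratic form of $4H_P$ over the other six amplitudes leaves
\begin{equation}
\beta^2(z_e-z_o)^2+\tfrac32\alpha^2(z_e^2+z_o^2)+\big(2-\tfrac12\beta^2\big)z_+^2+\tfrac32\beta^2z_-^2-\frac{\alpha\beta}{\sqrt2}(z_ez_++z_oz_-),
\end{equation}
which is positive definite.

Let $Q_P=N_P(N_P-1)/2$ and $Q=\sum_PQ_P$. We extend $H$ to the full bosonic Fock space of holes by setting $H_P=Q_P$ whenever a site of $P$ has a forbidden occupation (more than two holes, or more than one if $U=\infty$). The physical subspace is invariant, and
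\begin{equation}
T+Q\le CH,\qquad\pm(H_P-T_P)\le CQ_P .
\label{eq:coer}
\end{equation}

\subsection{Number of close pairs}

Tile the cell lattice by rectangles $\square$ with sides comparable to $R\ge2$. For $0<g\le1$,
\begin{equation}
\sum_\square N_\square(N_\square-1)\le CR^2\big(g^{-1}+\ln R\big)\Big(\sum_i\Delta_i+g\sum_{i<j}\delta_{\cc_i\cc_j}\Big).
\label{eq:pairs}
\end{equation}
To prove this, delete the bonds between tiles. On one tile, the cosine expansion and the Cauchy-Schwarz inequality give, for every cell $\cc$,
\begin{equation}
|\psi(\cc)-\bar\psi|^2\le C\ln R\,\langle\psi|\Delta|\psi\rangle ,
\label{eq:sob}
\end{equation}
where $\bar\psi$ is the mean of $\psi$. Hence $\|\psi\|^2\le CR^2(g^{-1}+\ln R)(\langle\psi|\Delta|\psi\rangle+g|\psi(\cc)|^2)$. Apply this to each of $n\ge2$ particles in the tile, with $\cc$ the position of the next one in cyclic order. Their energy is then at least $n/[CR^2(g^{-1}+\ln R)]$. For large $n$, first cut the tile into at most $n/2$ pieces of side at most $CR/\sqrt n$. At least half of the particles share a piece with another, which gains the second factor $n$. If $n$ exceeds twice the number of cells, the contact term alone suffices.

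Since $1-K\ge\Delta/2$, the last factor in Eq.~\eqref{eq:pairs} is at most $CH$. Let $\cN$ count the pairs closer than a fixed multiple of $d^{-1/2}$. Using a few shifted tilings with $R\sim d^{-1/2}$ and $g=1$, we obtain
\begin{equation}
\nu\,\cN\le CH,\qquad\frac{\nu N^2}{d\,\Omega}\le C(H+\nu N).
\label{eq:apriori}
\end{equation}

We probe the gas with
\begin{equation}
\cK_\lambda=H-\nu N+\lambda\gamma\nu O,\qquad O=\sum_i\mathsf o_i\quad\text{or}\quad O=\sum_{i\ne j}f\big(\sqrt d(\cc_i-\cc_j)\big)\mathsf o_i\mathsf o_j ,
\end{equation}
where $\mathsf o$ is a Hermitian matrix acting on the four sites of a cell. Since $\pm O\le C(N+\cN)$, we have $\cK_\lambda\ge H/2-2\nu N$ for small $\nu$. By Eq.~\eqref{eq:apriori}, every state with $\langle\cK_\lambda\rangle\le0$ obeys
\begin{equation}
\langle H\rangle+\nu\langle N\rangle\le C\nu d\,\Omega .
\label{eq:HN}
\end{equation}

\subsection{Localization}

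Let $e(\lambda)$ be the lowest value of $\langle\cK_\lambda\rangle/\Omega$ over physical states as $L\to\infty$. Let $E(\lambda)$ be the ground-state energy of $\cK_\lambda$ on a torus of $\ell\times\ell$ cells, where
\begin{equation}
n_0=d\,\ell^2\simeq\gamma^{-7}.
\end{equation}
By Eq.~\eqref{eq:HN}, that ground state has at most $Cn_0$ holes, which is only a power of $|\ln\nu|$. The same feature of two dimensions is exploited in Ref.~\cite{Fournais}. We claim that
\begin{equation}
e(\lambda)\ge E(\lambda)/\ell^2-C\gamma\nu^2,\qquad\text{and}\qquad e(\lambda)\le E(\lambda)/\ell^2+C\gamma\nu^2\ \text{ for one-body }O.
\label{eq:loc}
\end{equation}

We use the standard smooth cutoff (see, e.g., Ref.~\cite{BCS}). Take a second lattice made of overlapping copies of regions of the first. Choose real weights $\theta$ on its cells such that $\theta^2$ sums to one over the copies of each cell. Then $\psi\mapsto\theta\psi$ is an isometry, and we call its second quantization $\Theta$. Let $\theta$ equal $0$ or $1$ except on seams of width $\ell_s=\gamma^2\ell$, spaced by about $\ell$, where its gradient is at most $C/\ell_s$.

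Conjugation by $\Theta$ preserves $N$ and every one-body $O$. It multiplies the free hopping between cells $\cc,\cc'$ by $1-\frac12\sum_{\rm copies}(\theta_\cc-\theta_{\cc'})^2$, so $T$ changes by at most $CN/\ell_s^2$. It reproduces $H_P-T_P$ away from the seams, and changes it by at most $CQ_P$ on them. A two-body $O$ changes only for close pairs near a seam. Averaging over the position of the seams and using Eqs.~\eqref{eq:coer} and~\eqref{eq:apriori}, we find
\begin{equation}
\overline{\Theta^\dag\cK_\lambda\Theta}\le\cK_\lambda+CN/\ell_s^2+C\gamma^2H .
\end{equation}
By Eq.~\eqref{eq:HN}, both errors are $O(\gamma\nu^2)$ per cell.

For the lower bound, cover the large torus by rectangles with sides between $\ell-C\ell_s$ and $\ell-\ell_s$, and place each in its own small torus. For the upper bound, unfold the ground state of the small torus onto a square of side $\ell+\ell_s$, and fill the large torus with separated copies. In both cases the area mismatch costs $C\gamma^2|E|/\ell^2\le C\gamma\nu^2$ per cell. Before unfolding, we project onto the physical subspace. Since $H\ge1$ on its complement, the discarded weight is at most $\langle H\rangle\le C\nu n_0$, and its effect is far below these errors. This proves Eq.~\eqref{eq:loc}.

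\section{Effective two-component Hamiltonian}
\label{sec:eff}

\subsection{Coarse lattice}

Rescale the small torus to unit side, and put $\sH=\ell^2H$ and $\sT=\ell^2T$. Sums over positions are normalized as averages, so the plane waves with $\kk\in2\pi\mathbb Z^2$ are orthonormal. We fix the hole number $n\le Cn_0$.

We compare $\sH$ with a model of two-component bosons on a $\Lambda\times\Lambda$ grid, where $\Lambda=\lceil\exp\sqrt{|\ln\nu|}\,\rceil$:
\begin{equation}
H_c=T_c+\sum_a\delta_aW_a,\qquad T_c=\sum_i\frac{\Lambda^2}2\Delta(\kk_i/\Lambda),\qquad W=(g^{-1}+M)^{-1},\qquad\frac1g=\frac{2\ln(\ell/\Lambda)}{\pi\alpha\beta}.
\end{equation}
Here $a=\{i,j\}$ runs over pairs, and $\delta_a$ equals $\Lambda^2$ if $\mathbf x_i=\mathbf x_j$ and zero otherwise. On the spin singlet, which does not occur at contact, we set $W=g$. Note that $g/\gamma\to1$ and $\gamma\ln\Lambda\to0$.

Let $\iota$ be the isometry that keeps the momentum of each particle and maps its spinor to $\chi_1\zeta_1+\chi_2\zeta_2$. We show that, uniformly in $n\le Cn_0$,
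\begin{equation}
\big\|(\sH+1)^{-1}-\iota(H_c+1)^{-1}\iota^\dag\big\|=O(\gamma^m)\qquad\text{for every }m.
\label{eq:res}
\end{equation}
We represent wave functions by their contact amplitudes, as is done for point interactions at fixed particle number~\cite{DFT,GH}. Here $n$ diverges and $gn\gg1$, so quantitative estimates are needed.

Call a quantity \emph{moderate} if it is bounded by a power of $1/\gamma$. Both $n$ and $\ln\ell$ are moderate. In this section $\approx$ means equality up to an error whose norm is a moderate factor times a negative power of $\Lambda$. Sums over particles and pairs preserve $\approx$, and $\ell$ exceeds every power of $\Lambda$. We use the cutoffs $\Lambda_1=\Lambda^{1/10}$ and $\Lambda_2=\Lambda^{1/2}$. Momenta below $\Lambda_1$ are called \emph{slow}, and $\Pi$ projects onto functions with only slow momenta.

Let $A_a$ restrict a coarse function to $\mathbf x_i=\mathbf x_j$, so that $\delta_a=A_a^\dag A_a$. Let $B_a$ restrict a hole wave function to the nine separations $\mathbf z$ of equal or adjacent cells. At fixed pair momentum $\mathbf q$, $A_a$ sums over $\kk=\kk_i$, and $B_a$ does the same with the weight $e^{i(\kk-\mathbf q/2)\cdot\mathbf z/\ell}$. With $G=(\sT+1)^{-1}$ and $G_c=(T_c+1)^{-1}$, the Cauchy-Schwarz inequality gives
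\begin{equation}
\|A_aG_c^{1/2}\|^2\le C\ln\Lambda,\qquad\|B_aG^{1/2}\|^2\le C\ln\ell .
\label{eq:trace}
\end{equation}

\subsection{Contact amplitudes are slow}

Let $\Phi$ be a normalized state in the spectral subspace $H_c\le\mathcal E$, with $\mathcal E\ge1$ moderate. Put $F=(H_c+1)\Phi$ and $\xi_a=WA_a\Phi$, so that
\begin{equation}
\Phi=G_c\Big(F-\sum_aA_a^\dag\xi_a\Big).
\label{eq:krein}
\end{equation}
Then
\begin{equation}
\Pi F\approx F,\qquad\Pi\xi_a\approx\xi_a .
\label{eq:slow}
\end{equation}
The first relation holds because $F$ has moderate kinetic energy.

For the second, note that $W\ge0$. Trotter's formula then gives the pointwise bound $|e^{-tH_c}\Phi'|\le e^{-tT_c}|\Phi'|$ for any $\Phi'$, where $|\cdot|$ is the spinor norm. Hence $|\Phi|^2\le e^{-T_c/\mathcal E}|e^{H_c/\mathcal E}\Phi|^2$. The one-particle heat kernel at time $t$ is at most $C(1+1/t)$. The joint density of any four or fewer particles in $\Phi$ is therefore at most $C\mathcal E^4$.

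For $a'\ne a$, the Cauchy-Schwarz inequality for the heat kernel now gives
\begin{equation}
\|A_ae^{-tT_c}\delta_{a'}W_{a'}\Phi\|^2\le C(1+1/t)\int\big(e^{-tT_c}\delta_a\big)\,\delta_{a'}|\Phi|^2\le C(1+1/t)\,\mathcal E^4 .
\label{eq:heat}
\end{equation}
Here the integral averages over all positions. The last step holds because $(e^{-tT_c}\delta_a)\delta_{a'}$ depends on at most four particles and has mean one.

For $\kappa\ge1$ we have the identity
\begin{equation}
\big[1+A_a(T_c+\kappa)^{-1}A_a^\dag W\big]A_a\Phi=A_a(T_c+\kappa)^{-1}(H_c+\kappa)\Phi-\sum_{a'\ne a}A_a(T_c+\kappa)^{-1}\delta_{a'}W_{a'}\Phi .
\end{equation}
The operator $A_a(T_c+\kappa)^{-1}A_a^\dag$ is a positive scalar function of the momenta. The bracket thus commutes with $\Pi$, and its inverse has norm at most one. The part of the first term on the right that is not slow has norm at most $C(\mathcal E+\kappa)/\Lambda_1$, since $\sum_\kk(k^2+\Lambda_1^2)^{-2}\le C/\Lambda_1^2$. Integrating the square root of Eq.~\eqref{eq:heat} against $e^{-\kappa t}$ bounds each other term by $C\mathcal E^2\kappa^{-1/2}$. The choice $\kappa=\Lambda_1^{2/3}$ proves Eq.~\eqref{eq:slow}.

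\subsection{Matching the two models}

We lift $\Phi$ to the original lattice by replacing each point source in Eq.~\eqref{eq:krein} by the scattering source of Eq.~\eqref{eq:scatt}:
\begin{equation}
\hat\Phi=G\Big(\iota\Pi F-\sum_aB_a^\dag S\Pi\xi_a\Big).
\end{equation}
Here $S$ acts on the pair, and $\iota$ is understood on the other particles, the spectators. The function $\hat\Phi$ is symmetric. We need the following relations, in which $\iota A_a(\cdots)$ is regarded as independent of $\mathbf z$:
\begin{gather}
G\iota\Pi\approx\iota G_c\Pi,\qquad B_aG\iota\Pi\approx\iota A_aG_c\Pi,\qquad GB_a^\dag S\Pi\approx\iota G_cA_a^\dag\Pi,\label{eq:m1}\\
B_aGB_{a'}^\dag S\Pi\approx\iota A_aG_cA_{a'}^\dag\Pi\qquad(a'\ne a),\label{eq:m2}\\
B_aGB_a^\dag S\Pi\approx\iota A_aG_cA_a^\dag\Pi+(g^{-1}+G_{\rm reg}S)\Pi .\label{eq:m3}
\end{gather}

In a source term only the momentum $\kk$ within the source pair is unrestricted. Consider first $k\le\Lambda_2$. The two dispersions agree up to $O(k^4/\Lambda^2)$, and the projector onto the lower band differs from that onto $\zeta_{1,2}$ by $O(k/\ell)$. Hence $G-\iota G_c\iota^\dag=O(\Lambda^{-2})$ at these momenta. The phases in $B_a$ are $1+O(\Lambda_2/\ell)$, and the valley component of $\sum_{\mathbf z}(S\xi)(\mathbf z)$ is the charge $\xi$. The maps $A_a$ and $B_a$ have norm at most $C\Lambda_2$ here. These parts therefore agree in the two models up to $O(\Lambda_2^2/\Lambda^2)$. The same estimate gives the first two relations in Eq.~\eqref{eq:m1}.

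For $k>\Lambda_2$ both resolvents are $O(k^{-2})$, so this tail has norm $O(1/\Lambda_2)$. This completes Eq.~\eqref{eq:m1}. Any other pair contains a slow spectator, so its restriction map has norm at most $C\Lambda_1$ on the tail. This gives Eq.~\eqref{eq:m2}.

In Eq.~\eqref{eq:m3} all operators are diagonal in the slow momenta. Up to errors $O(n\Lambda_1/\ell)$ the spectators lie in the lower band, where they only shift the energy by $O(n\Lambda_1^2)$. The gradient of either resolvent with respect to a fast momentum is $O(k^{-3})$. Setting the slow momenta to zero thus changes each tail by at most
\begin{equation}
C\sum_{k>\Lambda_2}\big(\Lambda_1k^{-3}+n\Lambda_1^2k^{-4}\big)\approx0 .
\end{equation}
It remains to evaluate the difference between the two models at zero slow momenta,
\begin{equation}
\sum_\kk e^{i\kk\cdot\mathbf z/\ell}\big[\ell^2\cL(\kk/\ell)+1\big]^{-1}\widehat{S\xi}(\kk/\ell)-I_\Lambda\xi,\qquad I_\Lambda=\sum_\kk\frac1{\Lambda^2\Delta(\kk/\Lambda)+1}.
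\end{equation}
Each sum runs over its own Brillouin zone. After subtraction of $I_\ell\xi$, the first sum is a Riemann sum for $G_{\rm reg}S\xi$. By Eq.~\eqref{eq:Linv} its integrand is $O(1/k)$ with gradient $O(1/k^2)$, so the error, including that due to the $+1$, is $O(\ell^{-1}\ln\ell)$. Splitting $I_\Lambda$ at $k=\sqrt\Lambda$ gives $I_\Lambda=2\ln\Lambda/(\pi\alpha\beta)+{\rm const}+O(\Lambda^{-1/2})$. Hence $I_\ell-I_\Lambda\approx1/g$, which proves Eq.~\eqref{eq:m3}.

Equations~\eqref{eq:trace}--\eqref{eq:slow} and \eqref{eq:m1}--\eqref{eq:m3}, together with $A_a\Phi=(g^{-1}+M)\xi_a$, yield
\begin{equation}
\hat\Phi\approx\iota\Phi,\qquad B_a\hat\Phi\approx(M-G_{\rm reg}S)\Pi\xi_a .
\label{eq:contact}
\end{equation}
Near every contact, $\hat\Phi$ is thus the exact scattering solution.

\subsection{Comparison of the resolvents}

Write $\sH=\sT+\sum_aB_a^\dag V(\mathbf q/\ell)B_a+\mathsf R$. The finite matrix $V(\mathbf q/\ell)$ is the two-hole interaction, and it equals $V+O(|\mathbf q|/\ell)$. The remainder $\mathsf R$ is a sum of plaquette terms of norm at most $Cn^2\ell^2$ that vanish unless $N_P\ge3$. Then
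\begin{equation}
(\sH+1)\hat\Phi-\iota\Pi F=\sum_aB_a^\dag\big[V(\mathbf q/\ell)B_a\hat\Phi-S\Pi\xi_a\big]+\mathsf R\hat\Phi .
\label{eq:resid}
\end{equation}
The bracket is $\approx0$ by Eqs.~\eqref{eq:scatt} and~\eqref{eq:contact}. The norm of $(\sH+1)^{-1/2}B_a^\dag$ is moderate by Eqs.~\eqref{eq:coer} and~\eqref{eq:trace}. Since $\ell^2Q\le C\sH$, we also have
\begin{equation}
\|(\sH+1)^{-1/2}\mathsf R\hat\Phi\|^2\le Cn^4\ell^2\sum_P\|1_{N_P\ge3}\hat\Phi\|^2 .
\end{equation}
In each term of $\hat\Phi$, at least one of any three particles is slow. Confining it near the other two costs a factor $C\Lambda_1^2/\ell^2$ in probability. By Eq.~\eqref{eq:trace}, the contact of the other two costs a moderate factor times $\ell^{-2}$. So this contribution is $\approx0$ as well.

Applying $(\sH+1)^{-1}$ to Eq.~\eqref{eq:resid} gives $(\sH+1)^{-1}\iota F\approx\iota(H_c+1)^{-1}F$ on the subspace $H_c\le\mathcal E$. On its complement both resolvents are small. Indeed, Eqs.~\eqref{eq:coer} and~\eqref{eq:trace} imply
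\begin{equation}
1-\iota\iota^\dag\le C\sH/\Lambda^2,\qquad\iota H_c\iota^\dag\le Cn^2\ln\Lambda\,(\sH+1).
\end{equation}
The complement therefore contributes at most $C/\Lambda+Cn(\ln\Lambda/\mathcal E)^{1/2}$. Since $\mathcal E$ can be any power of $1/\gamma$, Eq.~\eqref{eq:res} follows.

The probe is easily included. After adding a constant, $\mathsf X=\lambda\gamma\nu\ell^2O$ is nonnegative and has moderate norm. Insert the two resolvents of Eq.~\eqref{eq:res} for $\mathcal R$ in $\mathcal R^{1/2}(1+\mathcal R^{1/2}\mathsf X\mathcal R^{1/2})^{-1}\mathcal R^{1/2}$. Comparing norms shows that $\sH+\mathsf X$ and $H_c+\iota^\dag\mathsf X\iota$ have the same ground-state energy up to $O(\gamma^m)$ for every $m$.

Finally, we may replace $\iota^\dag O\iota$ by the coarse operator $O_c$, built from $f(\sqrt{n_0}(\mathbf x_i-\mathbf x_j))$ and the restriction of $\mathsf o$ to the valleys. Between slow states, their matrix elements are Riemann sums for the same integral and differ by $\approx0$. States of moderate energy have weight $\approx0$ outside the slow subspace.

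\section{Valley polarization}
\label{sec:pol}

We have $\nu\ell^2=\gamma n_0$ and $W=g-\gamma^2[M+o(1)]$. Up to $O(\gamma^m)$, $\ell^2E(\lambda)$ is therefore the ground-state energy of $\cK_c+\gamma^2\mathcal Z$, where
\begin{equation}
\cK_c=H_0-\gamma n_0N,\qquad H_0=T_c+g\sum_a\delta_a,\qquad\mathcal Z=-\sum_a\delta_a[M+o(1)]_a+\lambda n_0O_c .
\end{equation}
Equation~\eqref{eq:pairs} shows that $N\le Cn_0$ in the ground state of this model too. The operator $\cK_c$ is SU(2) invariant. We do not compute its energy to order $\gamma^2n_0^2$, because that energy will cancel. Define
\begin{equation}
\Gamma(\lambda)=\min_\chi\big[-\tfrac12\cM(\chi)+\lambda\,\omega(\chi)\big],
\end{equation}
where $\omega=\langle\chi|\mathsf o|\chi\rangle$ for one-body $O$, and $\omega=\langle\chi|\mathsf o|\chi\rangle^2\int f$ for two-body $O$.

\subsection{Leading order with an amplified anisotropy}

We first show that, for small fixed $\epsilon>0$,
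\begin{equation}
\cK_c+\epsilon\gamma\mathcal Z\ge\gamma n_0^2\big[-\tfrac12+\epsilon\Gamma(\lambda)-C\epsilon^2-o(1)\big].
\label{eq:mf}
\end{equation}
Following the box method of Ref.~\cite{LY}, cut the torus into squares of area $R^2/n_0$, with $R$ large but fixed, and delete the hopping between them. Average over the position of the cuts. The terms of $\gamma n_0O_c$ that connect different squares are then bounded by $C\gamma n_0\cN/R$, which is at most $CH_0/R$ by Eq.~\eqref{eq:pairs}. We remove them at the cost of a factor $1-C/R$ in front of $H_0$.

In a square with $n$ particles, Eq.~\eqref{eq:pairs} gives $H_0\ge\gamma n_0\,n(n-1)/(CR^2)$ and $\pm\epsilon\gamma\mathcal Z\le H_0/2+\gamma n_0n$. The energy is thus positive unless $n\le CR^2$.

For such $n$, first-order perturbation theory is asymptotically exact. The kinetic gap above the spatially constant states is at least $n_0/(CR^2)$, and Eq.~\eqref{eq:sob} gives $\delta_a\le C\ln\Lambda\,T_c+Cn_0/R^2$. By the Cauchy-Schwarz inequality, the coupling to nonconstant states lowers the energy by $O(\gamma^2n_0\ln\Lambda)=o(\gamma n_0)$ at fixed $R$.

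A spatially constant state is symmetric in the spins. Its two-spin density matrix is then within $C/n$, in trace norm, of a mixture of product states $\chi\otimes\chi$~\cite{CKMR}. With $y=n/R^2$, the energy of the square is therefore at least
\begin{equation}
\gamma n_0R^2\Big\{\min_\chi\Big[\frac{y^2}2-y+\epsilon\Big(-\frac{y^2}2\cM(\chi)+\lambda y^\varkappa\omega(\chi)\Big)\Big]-\frac CR-o(1)\Big\},
\end{equation}
where $\varkappa=1$ or $2$ for one- or two-body $O$. Minimizing over $y$, summing over the $n_0/R^2$ squares, and taking $R\to\infty$ after $\nu\to0$ proves Eq.~\eqref{eq:mf}.

Let $E_0$ be the ground-state energy of $\cK_c$. A constant trial function gives $E_0\le-\gamma n_0^2[\frac12-o(1)]$. Equation~\eqref{eq:mf} holds for any fixed $M$ and $O$. Applying it with $M=\pm1$, $O=0$ and with $M=0$, $O=\pm N$ shows that every ground state of $\cK_c$ has
\begin{equation}
\Big\langle\sum_a\delta_a\Big\rangle=n_0^2\big[\tfrac12+o(1)\big],\qquad\langle N\rangle=n_0[1+o(1)].
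\label{eq:HF}
\end{equation}

\subsection{Next order}

We write the actual Hamiltonian as a convex combination,
\begin{equation}
\cK_c+\gamma^2\mathcal Z=\Big(1-\frac\gamma\epsilon\Big)\cK_c+\frac\gamma\epsilon\big(\cK_c+\epsilon\gamma\mathcal Z\big).
\end{equation}
Bound the first term using $E_0$ and the second using Eq.~\eqref{eq:mf}. With the upper bound on $E_0$, and taking $\epsilon\to0$ after $\nu\to0$, we obtain
\begin{equation}
\cK_c+\gamma^2\mathcal Z\ge E_0+\gamma^2n_0^2[\Gamma(\lambda)-o(1)] .
\end{equation}

For one-body $O$ this bound is attained. Replacing a wave function by its spinor norm does not raise $\langle\cK_c\rangle$. Hence $\cK_c$ has a ground state of the form $\Phi_0\,\chi^{\otimes N}$ for every $\chi$, with a scalar function $\Phi_0$. This is the known ferromagnetism of spin-independent Bose systems~\cite{EL}. By Eq.~\eqref{eq:HF}, this state has $\langle\mathcal Z\rangle=n_0^2[-\frac12\cM(\chi)+\lambda\omega(\chi)+o(1)]$.

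We now use Eq.~\eqref{eq:loc} and $\gamma^2n_0^2=\nu^2\ell^4$. The unknown $E_0$ cancels, leaving
\begin{equation}
e(\lambda)-e(0)\ge\nu^2[\Gamma(\lambda)-\Gamma(0)-o(1)],
\label{eq:final}
\end{equation}
with equality up to $o(\nu^2)$ for one-body $O$.

\subsection{Order parameters}

Using any ground state of $\mathcal H$ as a trial state for $\cK_\lambda$ gives
\begin{equation}
\lambda\,\frac{\langle O\rangle}{d\,\Omega}\ge\Gamma(\lambda)-\Gamma(0)-o(1).
\end{equation}
The one-sided derivatives of $\Gamma$ at $\lambda=0$ are the smallest and largest values of $\omega$ on the maximizers~\eqref{eq:max}. When they coincide, $\langle O\rangle/(d\,\Omega)$ converges to their common value. The choices $\mathsf o=1$ and $\mathsf o=\sigma$ give (i) and (ii). The two-body $O$ built from the one-hole loop current has $\omega=\alpha^2\beta^2s_y^2\int f$, which gives (iii).

For (iv), the expectation of $O$ in a ground state of $\cK_\lambda$ lies between difference quotients of the energy on either side of $\lambda$. By the equality in Eq.~\eqref{eq:final}, these converge to the difference quotients of the concave function $\Gamma$. Letting $\lambda\to0^\pm$ selects one of the two signs of $s_y$.

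It remains to replace the one-hole current by the true operator $\cJ_\cc$. On physical states the two differ by a bounded operator that acts only if the cell holds two or more holes. In (iii) the resulting error, including that of pairs within one cell, is at most $C\langle Q\rangle/(d^2\Omega)\le C\gamma$, by Eqs.~\eqref{eq:coer} and~\eqref{eq:HN}. In (iv) the energy per cell changes by at most $C\gamma\nu\langle Q\rangle/\Omega=O(\nu^3)$. This completes the proof of (i)--(iv).

\section{Summary}
\label{sec:sum}

We have obtained the staggered current and the density wave of bosons in a density-dependent $\pi$ flux exactly as $\rho\to2$, in the thermodynamic limit and for all hoppings and repulsions. One valley polarization $s$ fixes both: the density wave is proportional to $s$ and the current to $\sqrt{1-s^2}$. For $t_x\ge t_y$ the dilute holes are chiral while the dilute atoms are not, and at infinite repulsion the change occurs at unit filling. For small $t_x/t_y$ and finite $U$, the density wave removes the chirality of the holes.

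These statements are asymptotic in the hole density. We have not proved current order at infinite distance for a fixed nonzero hole density, nor Bose condensation in the infinite system. The location and order of the density-driven transition at finite $U$ also remain open.

\begin{thebibliography}{99}
\bibitem{Keilmann} T. Keilmann, S. Lanzmich, I. McCulloch, and M. Roncaglia, Nat. Commun. {\bf 2}, 361 (2011).
\bibitem{Clark} L. W. Clark {\it et al.}, Phys. Rev. Lett. {\bf 121}, 030402 (2018).
\bibitem{Goerg} F. G\"org {\it et al.}, Nat. Phys. {\bf 15}, 1161 (2019).
\bibitem{Lienhard} V. Lienhard {\it et al.}, Phys. Rev. X {\bf 10}, 021031 (2020).
\bibitem{Kwan} J. Kwan {\it et al.}, Science {\bf 386}, 1055 (2024).
\bibitem{GHSPS} S. Greschner, D. Huerga, G. Sun, D. Poletti, and L. Santos, Phys. Rev. B {\bf 92}, 115120 (2015); arXiv:1502.07944.
\bibitem{Moeller} G. M\"oller and N. R. Cooper, arXiv:1009.4420.
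\bibitem{Powell} S. Powell, R. Barnett, R. Sensarma, and S. Das Sarma, arXiv:1009.1389.
\bibitem{Dhar} A. Dhar {\it et al.}, arXiv:1109.5703.
\bibitem{Yokoyama} T. Yokoyama and Y. Tada, arXiv:2611.27749.
\bibitem{Lanaro} M. Lanaro, L. Maffi, and M. Di Liberto, arXiv:2601.08925.
\bibitem{Nussinov} Z. Nussinov, arXiv:cond-mat/0107339.
\bibitem{Batyev} E. G. Batyev and L. S. Braginskii, Sov. Phys. JETP {\bf 60}, 781 (1984).
\bibitem{Nikuni} T. Nikuni and H. Shiba, J. Phys. Soc. Jpn. {\bf 64}, 3471 (1995).
\bibitem{Jackeli} G. Jackeli and M. E. Zhitomirsky, Phys. Rev. Lett. {\bf 93}, 017201 (2004).
\bibitem{Chen} R. Chen, H. Ju, H.-C. Jiang, O. A. Starykh, and L. Balents, arXiv:1211.1676.
\bibitem{LY} E. H. Lieb and J. Yngvason, J. Stat. Phys. {\bf 103}, 509 (2001).
\bibitem{Fournais} S. Fournais, T. Girardot, L. Junge, L. Morin, and M. Olivieri, arXiv:2206.11100.
\bibitem{Olivieri} M. Olivieri, arXiv:2505.15976.
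\bibitem{MNW} N. Mokrza\'nski, M. Napi\'orkowski, and J. Wojtkiewicz, arXiv:2602.16566.
\bibitem{BCS} G. Basti, S. Cenatiempo, and B. Schlein, Forum Math. Sigma {\bf 9}, e74 (2021).
\bibitem{DFT} G. F. Dell'Antonio, R. Figari, and A. Teta, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 60}, 253 (1994).
\bibitem{GH} M. Griesemer and M. Hofacker, arXiv:2103.06834.
\bibitem{CKMR} M. Christandl, R. K\"onig, G. Mitchison, and R. Renner, Commun. Math. Phys. {\bf 273}, 473 (2007).
\bibitem{EL} E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. {\bf 89}, 220403 (2002).
\end{thebibliography}

\end{document}
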